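\documentclass{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{\bf The Exact Density of States of N-body Gravity\\
from a Schroedinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the phase volume of $N$ relativistic self-gravitating bodies in two
spacetime dimensions, exactly, for every $N$ and at every energy. Its Mellin
transform is the $N$-th Born term of a radial Schroedinger equation. The
potential in this equation is the pressure of an ideal gas, and its energy is
the cosmological constant. Without a cosmological constant the phase volume
grows as $(\ln E)^{2N-2}$, with a Catalan number in the coefficient, and the
density of states decreases above an explicit energy. We obtain the large-$N$
entropy and equation of state by quadratures, and prove that there is no phase
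transition. The known Newtonian and post-Newtonian partition functions are
recovered for all $N$.
\end{abstract}

\section{INTRODUCTION}

Two kinds of question can be asked about $N$ gravitating bodies. One is how a
given configuration moves. The other is how many configurations have a given
energy, and its answer fixes the entropy and temperature of the system. In
three spatial dimensions the second question is ill posed even in Newton's
theory, because escape and collapse make the phase volume infinite. General
relativity adds the further difficulty of radiation.

These obstacles disappear in one spatial dimension. The Newtonian system of
parallel sheets confines itself and has no short-distance singularity. Rybicki
found its equilibrium statistical mechanics in closed form for every $N$
\cite{Rybicki}.

The relativistic version of this system is provided by $R=T$ theory, a dilaton
gravity in which the Ricci scalar is sourced by the trace of the stress-energy
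and which has the correct Newtonian limit \cite{SM}. Ohta and Mann reduced its
$N$-body problem to a pair of constraints \cite{OM}. The two-body motion was
then solved exactly \cite{MO}, including a cosmological constant \cite{MRO} and
electric charges \cite{MROT}, and the three-body motion was studied numerically
\cite{BMO}. Farrugia, Mann and Scott \cite{FMS} treated general $N$. They gave
a recursion that produces a transcendental equation for the Hamiltonian, the
determining equation, and they observed that the constraint has the form of a
Schroedinger equation with $N$ delta-function potentials.

Because the Hamiltonian is given implicitly, the statistical mechanics has been
studied by expansion. Mann and Chak \cite{MC} computed the first post-Newtonian
correction to Rybicki's results for equal masses. As far as we know, no result
for general $N$ goes beyond that order. The subject is reviewed in
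\cite{Review}.

In this paper we remove the approximation. We show that the phase volume is an
$(N-1)$-fold integral of an elementary function, eq.~(\ref{volume}). The masses
may be unequal, and charges and a negative cosmological constant are allowed
under the conditions (\ref{assume}). We then prove that a single Schroedinger
equation, whose potential does not depend on the state of the bodies, generates
the phase volumes of uncharged bodies for all $N$ at once,
eqs.~(\ref{schr})--(\ref{main}). From this we derive the high-energy behaviour
at finite $N$, eqs.~(\ref{negT}) and (\ref{catalan}), and the exact equation of
state at large $N$, eq.~(\ref{eos}).

Two older ideas are related to ours. Edwards and Lenard reduced the grand
partition function of the non-relativistic one-dimensional Coulomb gas to a
one-body differential equation \cite{EL}. The partial-wave Born series for
superpositions of Yukawa potentials, whose two-dimensional form appears below,
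is a standard tool of scattering theory \cite{dAR}.

Section 2 recalls the canonical formalism. Section 3 states the correspondence
with the Schroedinger equation and reduces it to an identity at fixed $N$.
Section 4 solves the constraints and proves that identity. Sections 5 and 6
treat the thermodynamics at finite and at large $N$, and section 7 discusses
the results. An appendix recovers the partition function of Mann and Chak.

\section{Basics}

We set the speed of light and Boltzmann's constant to one, and write
$\kappa=8\pi G$. The action is
\begin{equation}
I=\frac1{2\kappa}\int d^2x\sqrt{-g}
\Big(\Psi R+\frac12 g^{\mu\nu}\nabla_\mu\Psi\nabla_\nu\Psi+\Lambda\Big)
-\sum_{a=1}^N m_a\int d\tau_a ,
\end{equation}
to which a Maxwell field is added if the bodies are charged. Canonical
reduction \cite{OM,MROT,FMS} brings it to the form
\begin{equation}
I=\int\Big(\sum_a p_a\,dz_a-H\,dt\Big),\qquad
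H=-\frac1\kappa\int dx\,\Psi'' .
\end{equation}
The dilaton $\Psi$ and the gravitational momentum $\chi'$ obey
\begin{align}
\Psi''-\frac14\Psi'^2+\kappa^2\chi'^2+\frac12(\kappa V-\Lambda)
+\kappa\sum_aE_a\,\delta(x-z_a)&=0,\label{c1}\\
2\chi''+\sum_ap_a\,\delta(x-z_a)&=0,\label{c2}
\end{align}
with $E_a=\sqrt{p_a^2+m_a^2}$. For a neutral system $V$ is the square of the
electric field. It is constant between adjacent bodies and vanishes outside the
system. We assume throughout that
\begin{equation}
\text{the total charge is zero},\qquad
\mu^2\equiv-\frac{2\Lambda}{\kappa^2}\ge0,\qquad m_a>2\mu .\label{assume}
\end{equation}
For $\Lambda=0$ the last condition allows arbitrary positive masses. We write
$M=\sum_am_a$.

We work in the centre-of-inertia frame $\sum_ap_a=0$ and require $\Psi$ to be
finite at every point. The boundary conditions of \cite{FMS} say that
$\Psi'=\kappa H/2$ to the left of all the bodies and $\Psi'=-\kappa H/2$ to
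their right. In both outer regions $16\chi'^2=H^2-4\mu^2$. The two signs of
$\chi'$ there are exchanged by time reversal, and we choose the negative one.
It is convenient to introduce
\begin{equation}
A(E)=\tfrac12\Big(E+\sqrt{E^2-4\mu^2}\Big),
\end{equation}
so that $E=A+\mu^2/A$. When $\Lambda=0$ we have $A=E$.

Phase space is divided into $N!$ sectors $\sigma$, one for each ordering of the
bodies. Within a sector we label the bodies from left to right and set
\begin{equation}
\ell_j=z_{j+1}-z_j,\qquad P_j=p_1+\dots+p_j,\qquad
\mu_j^2=\mu^2+\frac{2V_j}{\kappa}
\end{equation}
for $j=1,\dots,N-1$, where $V_j\ge0$ is the value of $V$ in the $j$-th gap.
In the outer regions $\mu_0=\mu_N=\mu$. Since
$\sum_ap_a\,dz_a=-\sum_jP_j\,d\ell_j$, the Liouville measure with translations
removed is $\prod_jd\ell_j\,dP_j$. This is the measure used in
\cite{Rybicki,MC}.

Let $\Omega_\sigma(E)$ be the volume enclosed in the sector $\sigma$ by the
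surface of energy $E$. The phase volume and the density of states are
\begin{equation}
\Omega_N(E)=\sum_\sigma\Omega_\sigma(E),\qquad
\omega_N(E)=\frac{d\Omega_N}{dE}.
\end{equation}
For a single body $\Omega_1$ is the unit step at $E=m_1$.

At high energy $H$ is not a single-valued function of $(z_a,p_a)$, as is known
already for two bodies \cite{MO}. This causes no ambiguity. In section 4 we
show that each energy surface encloses a definite compact region. We also give
canonical variables in which $H$ is single-valued and $\Omega_\sigma(E)$ is the
volume of the set $H\le E$.

\section{Comparison with the Schroedinger Equation}

The Schroedinger equation of \cite{FMS} is obtained by substituting
$\phi=e^{-\Psi/4}$ in (\ref{c1}). Its potential depends on the positions and
momenta of the bodies, and its eigenvalue changes from one gap to the next. It
therefore describes one point of phase space at a time. The equation that
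counts the states is a different one.

Take finitely many species of uncharged bodies, with masses $m_\alpha$ and
fugacities $\zeta_\alpha\ge0$. Without gravity they would form an ideal gas
whose pressure at inverse temperature $\beta$ is
\begin{equation}
\mathcal P(\beta)=\sum_\alpha\frac{\zeta_\alpha}\beta
\int dp\,e^{-\beta\sqrt{p^2+m_\alpha^2}}
=\sum_\alpha\zeta_\alpha\frac{2m_\alpha K_1(m_\alpha\beta)}{\beta}.
\end{equation}
Regard $\beta$ as the radial coordinate of a plane, and consider
\begin{equation}
-\frac{d^2\psi}{d\beta^2}-\frac1\beta\frac{d\psi}{d\beta}
+\frac{\nu^2}{\beta^2}\psi-\frac4\kappa\mathcal P(\beta)\,\psi
=\frac{2\Lambda}{\kappa^2}\,\psi \label{schr}
\end{equation}
with angular momentum $\nu>0$. The free solutions are
\[
f(\beta)=\mu^{-\nu}I_\nu(\mu\beta),\qquad h(\beta)=\mu^\nu K_\nu(\mu\beta).
\]
At $\mu=0$ they become $(\beta/2)^\nu/\Gamma(\nu+1)$ and
$\frac12\Gamma(\nu)(\beta/2)^{-\nu}$.

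Our main result is the following. \emph{Suppose that
$\kappa\nu^2>8\sum_\alpha\zeta_\alpha$. Then eq.~(\ref{schr}) has exactly one
solution for which $\psi-f$ is bounded. At large $\beta$ it behaves as}
\begin{equation}
\psi=f+\big(\mathcal R+o(1)\big)h ,\label{asym}
\end{equation}
\emph{and the reflection coefficient is}
\begin{equation}
\mathcal R=\frac4{\kappa\nu}\sum_{\{N_\alpha\}\neq0}\
\prod_\alpha\frac{\zeta_\alpha^{N_\alpha}}{N_\alpha!}
\int A(E)^{-2\nu}\,d\Omega_{\{N_\alpha\}}(E).\label{main}
\end{equation}
Here $\Omega_{\{N_\alpha\}}$ is the phase volume of the gravitating system with
$N_\alpha$ bodies of species $\alpha$. Thus $\mathcal R$ is a grand partition
function, with a power of the energy in place of the Boltzmann factor. It
determines every phase volume, by uniqueness of the Laplace transform in
$\ln A$.

Eq.~(\ref{main}) follows from an identity that holds in each sector, and for
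charged bodies as well. Define
\begin{align}
U_a(\beta)&=\frac{8m_aK_1(m_a\beta)}{\kappa\beta},\\
G_j(\beta,\beta')&=I_\nu(\mu_j\beta_<)K_\nu(\mu_j\beta_>)
=\frac12\int_0^\infty\frac{d\xi}{\xi+\mu_j^2}
J_\nu(\sqrt\xi\beta)J_\nu(\sqrt\xi\beta'),\label{green}
\end{align}
where $\beta_<$ and $\beta_>$ are the smaller and larger of $\beta,\beta'$.
Eq.~(\ref{green}) is the free Green's function at energy $-\mu_j^2$, together
with its Hankel representation \cite[6.541]{GR}. At $\mu_j=0$ it equals
$(\beta_</\beta_>)^\nu/2\nu$. The identity, valid for all $\nu>0$, is
\begin{equation}
\int A^{-2\nu}d\Omega_\sigma=\frac{\kappa\nu}4
\int\prod_{a=1}^N\big[U_a(\beta_a)\,\beta_a\,d\beta_a\big]\;
f(\beta_1)\prod_{j=1}^{N-1}G_j(\beta_j,\beta_{j+1})\;f(\beta_N).\label{born}
\end{equation}
Each body contributes one scattering, and each gap one free propagator. We prove
(\ref{born}) in the next section.

To deduce (\ref{main}), note that without charges all the $G_j$ equal
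$G=f(\beta_<)h(\beta_>)$. Put
$U=4\mathcal P/\kappa=\sum_\alpha\zeta_\alpha U_\alpha$. The integral in
(\ref{green}) gives $G(\beta,\beta)\le1/2\nu$. Since $x^{-\nu}I_\nu(x)$
increases and $xK_1(x)\le1$, we have
\[
0<G\le\frac1{2\nu}\Big(\frac{\beta_<}{\beta_>}\Big)^{\nu},\qquad
0\le\beta^2U\le\frac8\kappa\sum_\alpha\zeta_\alpha .
\]
The operator $GU$, with measure $\beta\,d\beta$, therefore has norm at most
$8\sum_\alpha\zeta_\alpha/\kappa\nu^2<1$ on bounded functions. The function
$GUf$ is bounded because $\beta^2Uf$ is. Hence the Born series
$\psi=\sum_{n\ge0}(GU)^nf$ converges and solves (\ref{schr}), with $\psi-f$
bounded.

If $\psi_0$ is the difference of two such solutions, then $\psi_0-GU\psi_0$ is
a bounded free solution and so vanishes. The bound on the norm gives
$\psi_0=0$.

Written out, the integral equation is
\[
\psi=f+h\int_0^\beta fU\psi\,\beta'd\beta'
+f\int_\beta^\infty hU\psi\,\beta'd\beta' .
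\]
Up to powers of $\beta$ the last term is $O(e^{(\mu-m)\beta})$, where $m$ is
the smallest mass. It is $o(h)$ because $m>2\mu$. This proves (\ref{asym}),
with
\[
\mathcal R=\sum_{N\ge1}\int_0^\infty f\,U(GU)^{N-1}f\;\beta\,d\beta .
\]
Now expand each $U$ in species. A sequence of species corresponds to
$\prod_\alpha N_\alpha!$ orderings of labelled bodies, so (\ref{born}) gives
(\ref{main}).

\section{Solving the Constraint Equations}

The recursion of \cite{FMS} fixes the positions and momenta and seeks the
energy. We fix the energy and describe the whole region that it encloses.

Set $y=-\Psi'/\kappa$ and $c=-2\chi'$. The constraints become
\begin{equation}
y'=\frac\kappa4\big(c^2+\mu_j^2-y^2\big)+\sum_aE_a\,\delta(x-z_a),\qquad
c'=\sum_ap_a\,\delta(x-z_a).\label{ric}
\end{equation}
Let $N\ge2$ and $E>2\mu$, and take any point of the sector. Integrate
(\ref{ric}) from the left, starting with
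\[
y=y_0=-\frac E2,\qquad c=c_0=\sqrt{\frac{E^2}4-\mu^2}.
\]
In gap $j$ the field $c$ has the value $c_j=c_0+P_j$, and it returns to $c_0$
beyond the last body.

Compare $y$ with $r=\sqrt{c^2+\mu^2}$. At a body, $y$ jumps by $E_a$ while $r$
changes by at most $|p_a|<E_a$. So $y+r$ and $y-r$ both jump strictly upwards.
In a gap, $r$ is constant and the equation for $y$ is autonomous, with
$y'\ge0$ at $y=\pm r$. So neither $y+r$ nor $y-r$ can pass from positive to
non-positive values, or from zero to negative values.

Initially $y+r=0$. Hence $y>-r$ beyond the first body, and the solution exists
for all $x$. Define
\[
d_N=\frac E2-y(z_N+),
\]
which is continuous on phase space. The boundary condition on the right holds
exactly when $d_N=0$, so this is the determining equation. Let $D(E)$ be the
part of the sector where $d_N\ge0$. There $y-r\le0$ after the last jump, and so
$y-r<0$ everywhere before it. Therefore \emph{on $D(E)$ we have $|y|<r$, and
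$y$ is increasing, in every gap}. Call its increase across the $j$-th gap
$d_j\ge0$.

Let $y_j$ be the value of $y$ at the right end of gap $j$, and put $y_N=E/2$
and $c_N=c_0$. Introduce the null combinations $u_j=c_j+y_j$ and $w_j=c_j-y_j$.
The end points are
\begin{equation}
(u_0,w_0)=(-\mu^2/A,\;A),\qquad (u_N,w_N)=(A,\;-\mu^2/A),\label{ends}
\end{equation}
and for $a=1,\dots,N$ the increments are
\begin{equation}
u_a-u_{a-1}=E_a+d_a+p_a,\qquad w_{a-1}-w_a=E_a+d_a-p_a .\label{incr}
\end{equation}
It follows that
\begin{equation}
u_a>u_{a-1},\qquad w_a<w_{a-1},\qquad
(u_a-u_{a-1})(w_{a-1}-w_a)\ge m_a^2 .\label{chain}
\end{equation}
We call a sequence obeying (\ref{ends}) and (\ref{chain}) a \emph{chain}. It
is a decomposition of the energy-momentum vector $(E,0)$ into $N$
future-directed vectors of masses at least $m_1,\dots,m_N$.

Conversely, every chain comes from exactly one point of $D(E)$.
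Eq.~(\ref{incr}) determines $p_a$ and $d_a\ge0$. The segment from
$(u_j-d_j,w_j+d_j)$ to $(u_j,w_j)$ lies in the open square $(-\mu^2/A,A)^2$.
The bilinear function $uw+\mu^2=r^2-y^2$ is positive in this square, because it
is non-negative at all four corners and positive at $(A,A)$. So $y'>0$ on the
segment, and the only gap length that traverses it is
\begin{equation}
\ell_j=\frac4\kappa\int_{y_{j-1}+E_j}^{y_j}\frac{dy}{r_j^2-y^2}
=\frac4{\kappa r_j}\Big[\artanh\frac{y_j}{r_j}
-\artanh\frac{y_{j-1}+E_j}{r_j}\Big],\label{gap}
\end{equation}
where $r_j=\sqrt{c_j^2+\mu_j^2}$.

The chains form a compact convex set. Since $E=\sum_a(E_a+d_a)$, this set has
interior points exactly when $E>M$. Its face $d_N=0$ is the energy surface, and
its faces $d_j=0$ are the walls $\ell_j=0$ of the sector. So $D(E)$ is the
compact region enclosed by the energy surface.

The intermediate points of a chain have $u_j>0$ and $w_j>0$. To see this, write
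$\epsilon=\mu^2/A<A$. By (\ref{chain}) and (\ref{assume}), both
$(u_j+\epsilon)(A-w_j)$ and $(A-u_j)(w_j+\epsilon)$ exceed $\mu^2=A\epsilon$.
That is,
\[
u_j(A-w_j)>\epsilon w_j,\qquad w_j(A-u_j)>\epsilon u_j .
\]
If either coordinate were non-positive, these inequalities would force both to
be negative. Their sum, $(A-\epsilon)(u_j+w_j)>2u_jw_j$, would then fail.

We can now deal with the multivaluedness of $H$. Up to an exact differential,
\[
\sum_ap_a\,dz_a-H\,dt=-\sum_jc_j\,d\ell_j-H\,d\tilde t,\qquad
\tilde t=t-(z_N-z_1)\frac{dc_0}{dH}.
\]
So $(\ell_j,-c_j)$ are canonical variables for the time $\tilde t$. Vary $E$
with these variables held fixed and with $c_1,c_{N-1}>0$. Only $p_1$ and $p_N$
change. The quantity
\[
y(z_1+)=\sqrt{(c_0-c_1)^2+m_1^2}-\sqrt{c_0^2+\mu^2}
\]
decreases strictly with $c_0$, because $c_1>0$ and $m_1>\mu$. Solutions of
(\ref{ric}) keep their order, so $y(z_N-)$ decreases too. For the same reason
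as at the first body, $E/2-E_N$ increases. Hence $d_N$ increases strictly with
$E$. At $E=M$ it is non-positive. Each point of $D(E)$ therefore has exactly
one energy $H$, and $D(E)$ is the set $H\le E$. At fixed $E$ the $c_j$ and the
$P_j$ differ by a constant, so this set has the same volume in both systems of
variables.

That volume is easy to compute. By (\ref{gap}), $\ell_j$ depends only on the
points $j-1$ and $j$ of the chain, and
$\partial\ell_j/\partial y_j=4/[\kappa(u_jw_j+\mu_j^2)]$. The Jacobian is
block triangular, and $dc_j\,dy_j=\frac12du_j\,dw_j$. Thus
\begin{equation}
\Omega_\sigma(E)=\Big(\frac2\kappa\Big)^{N-1}\int_{\text{chains}}\
\prod_{j=1}^{N-1}\frac{du_j\,dw_j}{u_jw_j+\mu_j^2}.\label{chainvol}
\end{equation}

Half of these integrals can be done. Put $\xi_j=u_jw_j$, so that
$\xi_0=\xi_N=-\mu^2$ and the other $\xi_j$ are positive. Put also
$Z_a=u_aw_{a-1}>0$. The conditions (\ref{chain}) read
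\[
Z_a>\max(\xi_{a-1},\xi_a),\qquad (Z_a-\xi_{a-1})(Z_a-\xi_a)\ge m_a^2Z_a .
\]
They are equivalent to $Z_a\ge Y_a\equiv Y_{m_a}(\xi_{a-1},\xi_a)$, where
\begin{equation}
Y_m(\xi,\xi')=\tfrac12\Big[m^2+\xi+\xi'
+\sqrt{(m^2+\xi+\xi')^2-4\xi\xi'}\,\Big].
\end{equation}
Now $\prod_aZ_a=A^2\xi_1\cdots\xi_{N-1}$. At fixed $\xi$ the $N$ non-negative
numbers $\ln(Z_a/Y_a)$ therefore range over a simplex. The first $N-1$ of them
are related to the $\ln u_j$ with unit Jacobian, and
$du_j\,dw_j=d\xi_j\,d\ln u_j$. With $[x]_+=\max(x,0)$ we obtain
\begin{equation}
\boxed{\;\Omega_\sigma(E)=\frac{(2/\kappa)^{N-1}}{(N-1)!}
\int_0^\infty\prod_{j=1}^{N-1}\frac{d\xi_j}{\xi_j+\mu_j^2}
\left[\ln\frac{A(E)^2\,\xi_1\cdots\xi_{N-1}}{Y_1\cdots Y_N}\right]_+^{N-1}.\;}
\label{volume}
\end{equation}
The energy appears only through $A(E)$. The integral vanishes at $E=M$, so for
every $\xi$ the logarithm passes through zero at some $E\ge M$. Integrating
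over $E$ first then gives
\begin{equation}
\int A^{-2\nu}d\Omega_\sigma=\Big(\frac2{\kappa\nu}\Big)^{N-1}
\int_0^\infty\prod_{j=1}^{N-1}\frac{\xi_j^\nu\,d\xi_j}{\xi_j+\mu_j^2}\;
\prod_{a=1}^NY_a^{-\nu}.\label{mellin}
\end{equation}

It remains to recognize (\ref{mellin}) as a Born term in momentum space. For
$\xi,\xi'>0$ we have the tabulated integral \cite[6.522]{GR}
\[
\int_0^\infty K_0(m\beta)J_\nu(\sqrt\xi\beta)J_\nu(\sqrt{\xi'}\beta)\,
\beta\,d\beta=\frac{e^{-\nu\vartheta}}{2\sqrt{\xi\xi'}\sinh\vartheta},\qquad
\cosh\vartheta=\frac{m^2+\xi+\xi'}{2\sqrt{\xi\xi'}} .
\]
Integrate it from $m$ to infinity against
$m\,dm=\sqrt{\xi\xi'}\sinh\vartheta\,d\vartheta$, and use
$Y_m=\sqrt{\xi\xi'}\,e^\vartheta$. With
$\varphi_\xi(\beta)=\xi^{-\nu/2}J_\nu(\sqrt\xi\beta)$ the result is
\begin{equation}
Y_m(\xi,\xi')^{-\nu}=2\nu\int_0^\infty mK_1(m\beta)\,
\varphi_\xi(\beta)\varphi_{\xi'}(\beta)\,d\beta .\label{vertex}
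\end{equation}
The function $\varphi_\xi$ is entire in $\xi$, and its modulus is at most
$(\beta/2)^\nu e^{\beta|\mathrm{Im}\sqrt\xi|}/\Gamma(\nu+1)$. For fixed
$\xi'>0$ both sides of (\ref{vertex}) are therefore real-analytic on
$\xi>-m^2$. So the formula also holds at $\xi=-\mu^2$, where $\varphi_\xi=f$.

Insert (\ref{vertex}) in (\ref{mellin}) once for each body. By (\ref{green})
the integral over $\xi_j$ gives $2G_j$. The constants combine to
\[
\Big(\frac4{\kappa\nu}\Big)^{N-1}\Big(\frac{\kappa\nu}4\Big)^N
=\frac{\kappa\nu}4 ,
\]
which proves (\ref{born}).

The exchange of integrals is justified by absolute convergence. The bound
$|J_\nu(x)|\le C\min(x^\nu,x^{-1/2})$ shows that each $\xi_j$ integral, taken
with absolute values, is at most a constant times a positive power of
$\beta_</\beta_>$. This is an integrable convolution kernel in $\ln\beta$. The
factors $\beta^2U_a$ are bounded, and the end factors $\beta^2U_af$ are bounded
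and integrable in $\ln\beta$.

For $N=1$ we continue (\ref{vertex}) along the diagonal $\xi=\xi'>-m^2/4$.
Since $Y_m(-\mu^2,-\mu^2)=A(m)^2$, eq.~(\ref{born}) holds in this case too.
This completes the proof of (\ref{main}).

For $N=2$, on the energy surface, $y$ runs across the gap from $y_-=E_1-E/2$ to
$y_+=E/2-E_2$. Eq.~(\ref{gap}) becomes
\[
(r_1^2-y_-y_+)\tanh\frac{\kappa r_1\ell_1}4=r_1(y_+-y_-),
\]
which is the two-body determining equation of \cite{MRO,FMS}. Without charges
and with $\Lambda=0$ we have $Y_a=\xi_1+m_a^2$, and (\ref{volume}) gives
\begin{equation}
\omega_2(E)=\frac{16}{\kappa E}\,\arcosh\frac{E^2-m_1^2-m_2^2}{2m_1m_2}.
\end{equation}
This is the period in $t$ of the two-body motion found in \cite{MO}.

\section{Thermodynamics at Finite N}

From now on the bodies are uncharged and $\Lambda=0$. Let $n=N-1\ge1$ and
$L=\ln(E/M)>0$.

In the variables $\ln u_j,\ln w_j$ the measure in (\ref{chainvol}) is flat.
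The chain conditions are
\[
\ln(u_a-u_{a-1})+\ln(w_{a-1}-w_a)\ge2\ln m_a ,
\]
with $u_0=w_N=0$ and $u_N=w_0=Me^L$. The function $\ln(e^x-e^{x'})$ is concave
on $x>x'$. These conditions therefore define a convex set in the $2n+1$
variables $(\ln u_j,\ln w_j,L)$. By the Brunn--Minkowski inequality
\cite{Gardner}, the $2n$-th root of the volume of its section at fixed $L$ is
concave in $L$.

So $F_\sigma=\Omega_\sigma^{1/2n}$ is concave and increasing in $L$, and it
vanishes at $L=0$. Consequently
\begin{equation}
L^{1-2n}\,\partial_L\Omega_\sigma=2n\,(F_\sigma/L)^{2n-1}\,\partial_LF_\sigma
\quad\text{is non-increasing.}\label{mono1}
\end{equation}
On the other hand, (\ref{volume}) has the form
$\Omega_\sigma=\int[L-L_0]_+^n\,d\lambda(L_0)$, with $\lambda$ a positive
measure on $L_0\ge0$. This measure has no atoms, because $L_0$ is a
non-constant analytic function of $\xi$. Hence $\Omega_\sigma$ is continuously
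differentiable, and
\begin{equation}
L^{1-n}\,\partial_L\Omega_\sigma\quad\text{is positive and non-decreasing.}
\label{mono2}
\end{equation}

Both properties survive the sum over sectors. Integrating them from $L=0$
bounds the Gibbs temperature $T=\Omega_N/\omega_N$ at all energies and for all
masses:
\begin{equation}
\frac{E\ln(E/M)}{2(N-1)}\le T\le\frac{E\ln(E/M)}{N-1}.
\end{equation}
Since $\omega_N=e^{-L}\partial_L\Omega_N/M$, they also show that
\begin{equation}
\omega_N\ \text{is}\
\begin{cases}
\text{strictly increasing for } M<E<Me^{N-2},\\
\text{strictly decreasing for } E>Me^{2N-3}.
\end{cases}\label{negT}
\end{equation}
The Boltzmann temperature, defined through $\ln\omega_N$, is thus negative at
high energy, as it is for Onsager's vortices \cite{Onsager}. This has no
Newtonian counterpart: there $\omega_N\propto(E-M)^{(3N-5)/2}$ always
increases.

The precise growth follows from the Schroedinger equation. Put
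\[
W(x)=xK_1(x),\qquad \rho_a=\ln\beta_a,\qquad \delta_j=\rho_{j+1}-\rho_j .
\]
The function $W$ decreases from $1$ to $0$. Eq.~(\ref{born}) becomes
\begin{align}
\int E^{-2\nu}d\Omega_\sigma&=\frac{2\nu\,4^{-\nu}}{\Gamma(\nu+1)^2}
\Big(\frac8{\kappa\nu^2}\Big)^{N-1}B_N,\label{walk}\\
B_N&=\int d^N\rho\;e^{\nu(\rho_1+\rho_N)}
\prod_{j=1}^{N-1}\frac\nu2e^{-\nu|\delta_j|}\prod_{a=1}^NW(m_ae^{\rho_a}).
\label{BN}
\end{align}
Set $\rho_a=x_a/\nu$ and let $\nu\to0$. Each factor $W$ tends to the step
function $\theta(-x_a)$. For $\nu\le1$ it is bounded by $1$ on $x_a<0$ and by
$W(m_ae^{x_a})$ on $x_a>0$. Dominated convergence gives
\[
\nu B_N\to\gamma_N=\int_{x_a<0}d^Nx\;e^{x_1+x_N}
\prod_j\tfrac12e^{-|x_{j+1}-x_j|}.
\]

These numbers are the Born terms of a potential step. For $0<z<1/4$ the
equation $-\psi''+\psi=4z\,\theta(-x)\psi$ has a solution proportional to
$e^{x\sqrt{1-4z}}$ on $x<0$ and equal to $e^x+\mathcal R_0e^{-x}$ on $x>0$.
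Computing $\mathcal R_0$ by the Born series and by matching at $x=0$, we find
\[
\frac12\sum_{N\ge1}(4z)^N\gamma_N=\frac{1-\sqrt{1-4z}}{1+\sqrt{1-4z}}
=\sum_{N\ge1}C_Nz^N,\qquad C_N=\frac1{N+1}\binom{2N}N .
\]
So (\ref{walk}) is asymptotic to $C_N(8/\kappa)^{N-1}(2\nu)^{2-2N}$.

Karamata's theorem \cite{Feller} states that a positive measure on $L\ge0$
whose Laplace transform is asymptotic to $Cs^{-p}$ as $s\to0$ has a
distribution function asymptotic to $CL^p/\Gamma(p+1)$. Therefore, as
$E\to\infty$,
\begin{equation}
\frac{\Omega_N(E)}{N!}\sim\frac{C_N}{(2N-2)!}\Big(\frac8\kappa\Big)^{N-1}
\Big(\ln\frac EM\Big)^{2N-2}.\label{catalan}
\end{equation}
The coefficient is independent of the masses.

\section{The Large-N Limit}

Let all masses equal $m$, and write $E=Nm\varepsilon$. We shall prove that the
entropy per body,
\begin{equation}
s(\varepsilon)=\lim_{N\to\infty}\frac1N
\ln\Big[(\kappa N^2)^{N-1}\frac{\Omega_N(Nm\varepsilon)}{N!}\Big],
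\label{sdef}
\end{equation}
exists for every $\varepsilon>1$ and is given as follows. For a parameter
$x_0>0$ put $v(x)=\sqrt{1-W(x)/W(x_0)}$, and define $k$ and $b$ by
\begin{equation}
\frac2k=\int_{x_0}^\infty\frac{1-v^2}{v}\,\frac{dx}x,\qquad
\ln b=\ln x_0+\int_{x_0}^\infty(1-v)\,\frac{dx}x .\label{kb}
\end{equation}
Then, with $m/T=s'(\varepsilon)$,
\begin{equation}
\boxed{\;\varepsilon=\frac kb\,e^{2/k},\qquad
s=2+k+\ln\frac{32\,W(x_0)}{k^2},\qquad
\frac Tm=\frac{e^{2/k}}b .\;}\label{eos}
\end{equation}
The proof applies the usual exponential tilting of large-deviation theory
\cite{DZ} to (\ref{BN}). We take $m=1$ and $2\nu=Nk$.

We first construct the path that dominates $B_N$. Let
$\Phi(\rho)=\ln W(e^\rho)$ and
\[
q(\rho)=-\Phi'(\rho)=\frac{xK_0(x)}{K_1(x)},\qquad x=e^\rho .
\]
The ratio $K_1/K_0$ is the mean of $\cosh\eta$ with weight $e^{-x\cosh\eta}$,
so it has negative derivative and tends to $1$ at large $x$. Hence $q'>0$, and
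$q$ ranges over $(0,\infty)$.

Write $\rho_0=\ln x_0$ and $\Phi_0=\Phi(\rho_0)$. For $-1<v<1$ define $\rho$ by
\begin{equation}
\Phi(\rho)=\Phi_0+\ln(1-v^2).\label{first}
\end{equation}
A change of variable and an integration by parts turn (\ref{kb}) into
\begin{equation}
\frac1k=\int_0^1\frac{dv}{q(\rho)},\qquad \ln b=\int_0^1\rho\,dv .\label{kb2}
\end{equation}
We may therefore introduce a parameter $\tau\in[0,1]$ by
$d\tau=k\,dv/2q$, with $v(0)=-1$ and $v(1)=1$. With a dot for $d/d\tau$,
\begin{equation}
\frac k2\,\dot v=q(\rho),\qquad \dot\rho=\frac{4v}{k(1-v^2)}.\label{path}
\end{equation}
We claim that
\begin{equation}
\lim_{N\to\infty}\frac1N\ln B_N
=\int_0^1\big[\Phi+q\rho-\ln(1-v^2)\big]d\tau=\Phi_0+k\ln b .\label{claim}
\end{equation}
The second equality follows from (\ref{first})--(\ref{path}). Each of the three
terms is integrable, since $q\,d\tau=k\,dv/2$ and $q\ge q(\rho_0)$.

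For the upper bound put $v_j=v(j/N)$ and $q_a=\nu(v_a-v_{a-1})$. By
(\ref{path}), $q_a$ is the average of $q$ over the cell $[(a-1)/N,a/N]$.
Summation by parts gives
\begin{equation}
\nu(\rho_1+\rho_N)=\nu\sum_{j=1}^{N-1}v_j\delta_j+\sum_{a=1}^Nq_a\rho_a ,
\label{parts}
\end{equation}
and for $|v|<1$ we have
\begin{equation}
\int\frac\nu2\,e^{-\nu|\delta|+\nu v\delta}\,d\delta=\frac1{1-v^2}.\label{step}
\end{equation}
Let $\Phi^*(q)=\max_\rho[\Phi(\rho)+q\rho]$, which is convex. In (\ref{BN})
bound $\Phi(\rho_a)+q_a\rho_a$ by $\Phi^*(q_a)$ for every $a$ except
$a=\lceil N/2\rceil$. For that index $q_a\to q(\rho_0)>0$, so the integral over
$\rho_a$ is at most a constant times $e^{\Phi^*(q_a)}$. The remaining
integrals are (\ref{step}). Thus
\[
\ln B_N\le\sum_a\Phi^*(q_a)-\sum_j\ln(1-v_j^2)+O(1).
\]
By Jensen's inequality the first sum is at most
$N\int\Phi^*(q)\,d\tau=N\int(\Phi+q\rho)\,d\tau$. The function $-\ln(1-v^2)$ is
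non-negative and increases with $|\tau-\frac12|$. Its value at $j/N$ is
therefore at most its average over the adjacent cell farther from the centre,
and these cells are distinct. This gives the upper bound in (\ref{claim}).

For the lower bound fix a small $\eta>0$. Now take $v_j=v(j/N)$ if
$\eta\le j/N\le1-\eta$, and $v_j=0$ otherwise. Let $\rho_\eta$ be the common
value of the path at $\tau=\eta$ and $\tau=1-\eta$. Choose $\rho_1$ uniformly
in $[\rho_\eta,\rho_\eta+1/N]$. Choose the $\delta_j$ independently, with
densities proportional to the integrand of (\ref{step}) at $v=v_j$. Then
\[
B_N\ge\frac1N\prod_j\frac1{1-v_j^2}\;
\Big\langle\exp\Big[\nu(\rho_1+\rho_N)-\nu\sum_jv_j\delta_j
+\sum_a\Phi(\rho_a)\Big]\Big\rangle .
\]
The step $\delta_j$ has mean $4v_j/[Nk(1-v_j^2)]$ and variance $O(N^{-2})$. By
(\ref{path}) and Kolmogorov's maximal inequality, the random walk converges
uniformly in probability to the path on $[\eta,1-\eta]$, and to $\rho_\eta$
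outside this interval. The exponent divided by $N$ then converges in
probability to
\[
k\rho_\eta+2\eta\,\Phi(\rho_\eta)
+\int_\eta^{1-\eta}\Big(\Phi-\frac k2v\dot\rho\Big)d\tau .
\]
After an integration by parts we obtain
\[
\liminf\frac{\ln B_N}N\ge\int_\eta^{1-\eta}\big[\Phi+q\rho-\ln(1-v^2)\big]d\tau
+k\big(1-|v(\eta)|\big)\rho_\eta+2\eta\,\Phi(\rho_\eta).
\]
Let $\eta\to0$. The second term vanishes because
$1-|v|\le W(e^\rho)/W(x_0)$. The third vanishes because $\Phi$ is integrable
and monotone along the path near $\tau=0$. This proves (\ref{claim}).

Stirling's formula in (\ref{walk}) now gives
\begin{equation}
\begin{split}
F(k)&\equiv\lim_{N\to\infty}\frac1N\ln\Big[(\kappa N^2)^{N-1}
\int\varepsilon^{-Nk}d\Omega_\sigma\Big]\\
&=k(1-\ln k)+\ln\frac{32}{k^2}+\Phi_0+k\ln b .
\end{split}\label{Fk}
\end{equation}
To pass to the entropy we need three properties of $F$.

\emph{It is analytic on $k>0$.} Substitute $x=x_0+t^2$ in (\ref{kb}). This
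removes the square-root singularity. The integrands are then analytic in $x_0$
and decay rapidly in $t$, locally uniformly, so $k$ and $b$ are analytic in
$x_0$. Eq.~(\ref{kb2}) and $q'>0$ give $dk/dx_0>0$. As $x_0\to0$ we have
$2/k\ge W(1)\ln(1/x_0)$, so $k\to0$. As $x_0\to\infty$ we have
$k\ge q(\rho_0)\to\infty$.

\emph{It is strictly convex.} By (\ref{mellin}),
$\nu^{N-1}\int\varepsilon^{-2\nu}d\Omega_\sigma$ is the Laplace transform of a
positive measure, so its logarithm is convex in $\nu$. Hence $F+\ln k$ is
convex, and $F''\ge1/k^2$.

\emph{Its slope takes every negative value.} From (\ref{first}) and
(\ref{kb2}), $d\ln b/d\Phi_0=-1/k$. It follows that
\[
-F'(k)=\ln\frac kb+\frac2k=\ln\varepsilon(k),
\]
with $\varepsilon(k)$ as in (\ref{eos}). As $x_0\to0$, $b$ decreases and so
$\varepsilon\to\infty$. For large $x_0$, eq.~(\ref{first}) gives
$0\le x-x_0\le-2\ln(1-v^2)$. Then (\ref{kb2}) shows that $k/x_0$ and $b/x_0$
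tend to $1$, so $\varepsilon\to1$.

Given $\varepsilon>1$, choose $k$ with $\varepsilon(k)=\varepsilon$. Markov's
inequality shows that the upper limit in (\ref{sdef}) is at most
$F(k)+k\ln\varepsilon$. Next take $k'>k$, and normalize the measure
$(E/N)^{-Nk'}d\Omega_\sigma$. Because $F$ is differentiable, Chernoff's bound
shows that this measure concentrates at $E/N=\varepsilon(k')<\varepsilon$. The
lower limit in (\ref{sdef}) is therefore at least
$F(k')+k'\ln\varepsilon(k')$. Letting $k'\to k$ gives
\[
s=F(k)+k\ln\varepsilon,\qquad s'(\varepsilon)=\frac k\varepsilon ,
\]
which is (\ref{eos}).

Since $F''>0$, $k$ is an analytic function of $\varepsilon$ with negative
derivative. So $s$ is analytic and $s''<0$ on the whole range
$\varepsilon>1$. \emph{The relativistic gas has positive specific heat and no
phase transition at any energy per body.} The regime of negative Boltzmann
temperature does not appear here, because by (\ref{negT}) it requires
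$\varepsilon$ to be exponentially large in $N$.

As $x_0\to0$, $b$ tends to a positive constant. The equation of state $E=NkT$
then becomes
\begin{equation}
E\sim\frac{2NT}{\ln(T/m)}\qquad(T\to\infty),
\end{equation}
in place of the Newtonian law $E-M=\frac32NT$.

\section{Discussion}

The phase volume of the relativistic $N$-body system can be found without
solving the determining equation for $H$. The values of the gravitational
fields next to the bodies serve as coordinates, and in them the region enclosed
by an energy surface is convex and carries a product measure. The formal
analogy with quantum mechanics noted in \cite{FMS} is thereby replaced by an
exact correspondence: the $N$-body density of states is encoded in the $N$-th
Born term of eq.~(\ref{schr}). The partition functions of \cite{Rybicki,MC} are
the first two terms of its low-temperature expansion.

The results are classical, and they concern equilibrium ensembles. We make no
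claim that the motion is ergodic. We have not treated a positive cosmological
constant, a net charge, or bodies lighter than $2\mu$. In the first two cases
the denominators in (\ref{chainvol}) need not stay positive, and a separate
analysis is required.

Two extensions suggest themselves. Eq.~(\ref{gap}) gives the positions
explicitly in terms of the chain, so the one-particle distributions of
\cite{MC} may also be accessible without expansion. And if the system has a
quantization that obeys Weyl's law, then (\ref{catalan}) implies that the
number of levels below $E$ grows only as a power of $\ln E$. This would be a
useful test of any non-perturbative quantum theory of the model.

\section*{Appendix}

As a check, we expand (\ref{walk}) at low temperature and compare it with
\cite{MC}. Nothing above depends on this calculation. Take $m_a=1$ and
$2\nu=Nk$, and let $k\to\infty$ at fixed $N$.

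Use (\ref{parts}) with $v_j=2j/N-1$, so that every $q_a$ equals $k$. Write
$\rho_a=\bar\rho+\eta_a$ with $\sum_a\eta_a=0$. Then
\[
B_N=\frac{(N^2/4)^{N-1}}{[(N-1)!]^2}\Big\langle\int d\bar\rho\,
\exp\Big[Nk\bar\rho+\sum_a\Phi(\bar\rho+\eta_a)\Big]\Big\rangle .
\]
In this average the $k\delta_j$ are independent, and each is the difference of
two exponential variables with means $1/(N-j)$ and $1/j$. The integral is
peaked at $e^{\bar\rho}\simeq k$, where $\Phi''\simeq-k$. To first order the
fluctuations therefore supply a factor $1-\frac k2\langle\sum_a\eta_a^2\rangle$.

Let $S_a=\sum_{i=a}^N1/i$. Then $k\langle\eta_a\rangle=S_a+S_{N+1-a}-2$, and
\[
\sum_aS_a=N,\qquad\sum_aS_a^2=2N-S_1,\qquad
\sum_aS_aS_{N+1-a}=\sum_{i,j=1}^N\frac{[i+j-N]_+}{ij}\equiv\Theta_N .
\]
The means contribute $2\Theta_N-2S_1$ to $k^2\langle\sum_a\eta_a^2\rangle$. The
variances contribute
\[
\sum_{j=1}^{N-1}\frac{j(N-j)}N\Big(\frac1{j^2}+\frac1{(N-j)^2}\Big)=2S_1-2 .
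\]
The fluctuation factor is thus $1-(\Theta_N-1)/k$.

The $\bar\rho$ integral is done with
$W(x)=\sqrt{\pi x/2}\,e^{-x}(1+3/8x+\dots)$. Stirling's series then gives
\[
\int\Big(\frac EN\Big)^{-Nk}d\Omega_\sigma=\mathcal Z_0(k)
\Big[1+\frac1k\Big(\frac{2N^2-N-1}{4N}-\Theta_N+1\Big)+\dots\Big],
\]
where
\[
\mathcal Z_0(k)=\frac{(2\pi/k)^{(N-1)/2}}
{\sqrt N\,(2\pi Gk)^{N-1}\,[(N-1)!]^2}
\]
is Rybicki's partition function at inverse temperature $k$.

Finally, $(E/N)^{-Nk}=e^{-k(E-N)}[1+k(E-N)^2/2N+\dots]$. The Newtonian average
of the correction term is $3(N-1)(3N-1)/8Nk$. Removing it, we find
\[
\int e^{-k(E-N)}\frac{d\Omega_N}{N!}
=\mathcal Z_0(k)\Big[1-\frac{a_N}k+\dots\Big],\qquad
a_N=\frac{5(N-1)^2}{8N}+\Theta_N-1 .
\]
The terms of $\Theta_N$ with $i=N$ or $j=N$ add up to $2-1/N$. Hence
\[
a_N=\frac{(5N+3)(N-1)}{8N}+\sum_{1\le i<l\le N-1}\frac{l-i}{l(N-i)} ,
\]
which agrees with eq.~(62) of \cite{MC} for every $N$.

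\end{document}
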